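\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rk}{\begin{remark}\rm}{\end{remark}}

\newcommand{\real}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{{\mathsf A}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\F}{{\Phi}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\8}{\infty}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\it Proof.~~}}
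\newcommand{\cqd}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Riesz and Szeg\"o type factorizations for\\
arbitrary subdiagonal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A$ be any subdiagonal algebra of a $\sigma$-finite von Neumann
algebra, possibly of type III. We prove the Riesz factorization
$H^p(\A)=H^q(\A)\cdot H^r(\A)$ for all positive indices, with
constant $1+\e$, and show that every operator in $L^p$ is a
contraction times an outer operator of almost the same norm. The main
new ingredient is that $\A$ is always logmodular. We also show that
$\e$ cannot be dropped, even in the commutative case, which answers a
question of Bekjan and Xu.
\end{abstract}


\section{Introduction}

Our subject is the factorization theory of noncommutative Hardy
spaces in the absence of a trace. Let $\M$ be a $\sigma$-finite von
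Neumann algebra and $\F$ a normal faithful conditional expectation of
$\M$ onto a von Neumann subalgebra $\D$. Following Arveson
\cite{arv}, a w*-closed subalgebra $\A$ of $\M$ is called {\it
subdiagonal} if
 \begin{enumerate}[i)]
 \item the w*-closure of $\A+\A^*$ is $\M$;
 \item $\F(ab)=\F(a)\F(b)$ whenever $a,b\in\A$;
 \item $\A\cap\A^*=\D$.
 \end{enumerate}
A star on a set of operators always means the set of adjoints. Put
$\A_0=\A\cap\ker\F$. We write $\A^{-1}$ for the group of invertible
elements of $\A$, and $\M_+^{-1}$ for the set of positive invertible
elements of $\M$. The algebra $\A$ is {\it finite} if $\F$ preserves a
normal faithful tracial state.

Fix a normal faithful state $\f$ with $\f\circ\F=\f$. Let
$L^p=L^p(\M)$ be Haagerup's spaces \cite{terp}, let $\rho\in L^1$ be
the density of $\f$, and let $[S]_p$ be the closed linear span of
$S\subset L^p$ (w*-closed if $p=\8$). The Hardy spaces of $\A$ are
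 $$H^p=H^p(\A)=[\A\rho^{1/p}]_p,\qquad H^p_0=[\A_0\rho^{1/p}]_p,
 \qquad 0<p\le\8.$$
An operator $h\in H^p$ is {\it outer} if $[h\A]_p=[\A h]_p=H^p$.

For finite $\A$, Arveson proved that every $m\in\M_+^{-1}$ is of the
form $a^*a$ with $a\in\A^{-1}$. Bekjan and Xu \cite{bx} extended this
Szeg\"o type theorem to unbounded operators and deduced the Riesz
factorization for all indices: if $0<p,q,r\le\8$ and $1/p=1/q+1/r$,
then each $x\in H^p$ can be written, for any $\e>0$, as
 \begin{equation}\label{R}
 x=yz,\qquad y\in H^q,\quad z\in H^r,\quad
 \|y\|_q\,\|z\|_r\le\|x\|_p+\e.
 \end{equation}
They left open whether $\e$ can be removed. The Riesz factorization
has since been carried over to two classes of nonfinite algebras.
Bekjan and Ospanov \cite{bo} treated the case where $\F$ preserves a
semifinite trace. Ji \cite{ji-beur} ($p=1$), Zhang and Ji \cite{zj}
($p\ge1$) and Bekjan \cite{bek} ($p<1$) treated algebras of {\it type
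1}, those for which all invariant subspaces of $H^2$ have Beurling's
form. These are the most general results known to us. (The
bibliography of \cite{lab} lists a manuscript of Bekjan on Riesz
factorization in Haagerup's spaces, which we have not seen; the later
paper \cite{bek} assumes type 1.)

We prove (\ref{R}) for {\it every} subdiagonal algebra and all
positive indices. We also obtain the Szeg\"o type theorem behind it:
each $w\in L^p$, $0<p\le\8$, can be written as
 \begin{equation}\label{S}
 w=uh,\qquad u\in\M,\quad \|u\|\le1,\quad h\in H^p\ \mbox{outer},\quad
 \|h\|_p\le\|w\|_p+\e.
 \end{equation}
Neither statement has an exact version. We give a commutative example
in which (\ref{R}) fails for $\e=0$, so the question of \cite{bx} has
a negative answer. Moreover, by a theorem of Larson \cite{lar},
Arveson's factorization already fails for the upper triangular
operators on $\ell^2(\mathbb Q)$.

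This last failure is the main difficulty, since the proof in
\cite{bx} rests on exact factorization. Haagerup's reduction to finite
algebras (see \cite{xu}) does not remove it, because the factors it
produces lie in a crossed product and not in $\M$. We use two
substitutes. The first is that small powers of accretive elements of
$H^2$ are outer; with an inequality of Kato, this gives (\ref{S}) up
to a constant. The second, which brings the constant down to $1+\e$,
is that every subdiagonal algebra is {\it logmodular}:
 \begin{equation}\label{L}
 \{a^*a\;:\;a\in\A^{-1}\}\ \mbox{is norm dense in}\ \M_+^{-1}.
 \end{equation}

Section~2 constructs cut-off operators in $\A$, and section~3 studies
powers of accretive operators. Logmodularity is proved in section~4.
The factorization theorems and the counterexample are in section~5,
where we also remove $\sigma$-finiteness from (\ref{R}) and (\ref{L}).

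Until Corollary \ref{max} we assume that $\A$ is {\it maximal}, that
is, contained in no larger subdiagonal algebra for $\F$. This is no
restriction. Maximality was shown to be automatic by Exel \cite{exel}
in the finite case and very recently by Ji \cite{ji-max} in general.
Corollary \ref{max} recovers Ji's theorem from (\ref{S}), so our
results do not depend on it. Throughout, $\sigma_t$ is the modular
group of $\f$ and $\Om=\rho^{1/2}$.


\section{Analytic cut-offs}

We first list some standard facts; see \cite{terp,fk,junge}. The space
$L^p$ consists of the $\tau$-measurable operators $x$ affiliated with
$\wh\M=\M\rtimes_\sigma\real$ such that $\theta_s(x)=e^{-s/p}x$, where
$\tau$ is the canonical trace and $\theta$ the dual action. Its norm
topology is that of convergence in measure. If $x,y\in L^p$ and
$x^*x\le y^*y$, then $x=cy$ for a contraction $c\in\M$. A bounded
sequence $(x_n)$ in $\M$ tends strongly to $x$ iff $x_n\Om\to x\Om$,
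and then $x_ny\to xy$ for all $y\in L^p$, $p<\8$. We will also use the
Powers-St{\o}rmer inequality $\|x^{1/2}-y^{1/2}\|_2^2\le\|x-y\|_1$ for
positive $x,y\in L^1$.

Maximality implies $\sigma_t(\A)=\A$ and
 \begin{equation}\label{crit}
 \A=\{x\in\M\;:\;x\Om\in H^2\};
 \end{equation}
see \cite{arv,jos}. One has $H^p=[\rho^s\A\rho^{1/p-s}]_p$ for $0\le
s\le1/p$, and likewise for $H_0^p$ \cite{ji-hilb,bek}. Hence
$H^qH^r\subset H^p$ and $H^q_0H^r\subset H^p_0$ if $1/p=1/q+1/r$, and
products of outer operators are outer. There is an orthogonal
decomposition
 \begin{equation}\label{dec}
 L^2=H^2_0\oplus L^2(\D)\oplus (H^2_0)^*.
 \end{equation}
A selfadjoint element of $L^1$ which annihilates $\A_0$ is a
$\F$-invariant functional, so it belongs to $L^1(\D)$. All of this
applies to $\A^*$ as well.

Finally, there is an absolute constant $K_0$ such that for $p=2^j$,
$j\ge1$, every $\zeta\in L^p$ splits as
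 \begin{equation}\label{mriesz}
 \zeta=\xi+\eta,\qquad \xi\in H^p,\quad\eta\in(H^p)^*,\quad
 \|\xi\|_p,\ \|\eta\|_p\le K_0\,p\,\|\zeta\|_p
 \end{equation}
(cf. \cite{ji-hilb}). The order of the constant matters below, so we
recall Cotlar's argument. Let $N_p$ be the best constant in
$\|y\|_p\le N_p\|x\|_p$ for $x+iy\in H^p_0$ with $x,y$ selfadjoint.
Then $N_2\le1$. Since $i(x+iy)^2\in H_0^{p/2}$, we have
$\|x^2-y^2\|_{p/2}\le2N_{p/2}\|x\|_p\|y\|_p$. Thus $N_p\le2N_{p/2}+1$,
and $N_p\le p-1$. This gives (\ref{mriesz}), because $\F$ is
contractive on $L^p$ and $H_0^p+L^p(\D)+(H^p_0)^*$ is dense.

\begin{lem}\label{cut0}
 For $\zeta\in L^2$ there are contractions $Q\in\A$ and $Z\in\M$ such
that $\|Q\Om-\Om\|_2\le2\|\zeta\|_2$ and $(Q\Om,Z\Om)$ lies in the
closure of $\{(\Om a,\zeta a):a\in\A\}$ in $L^2\oplus L^2$.
\end{lem}

\pf Let $(\xi_1,\xi_2)$ be the vector of least norm in the closure of
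$\{(\Om a,\zeta a):a\in1+\A_0\}$, and put
$\psi=\xi_1^*\xi_1+\xi_2^*\xi_2$. By minimality $\psi$ annihilates
$\A_0$, so $\psi\in L^1(\D)$; also $\tr\psi\le1+\|\zeta\|_2^2$. Since
$\xi_1\in\Om+H^2_0$, we have $\|\xi_1d\|_2\ge\|\Om d\|_2$ for
$d\in\D$. Thus $\psi\ge\rho$, and $\Om=\psi^{1/2}d$ for some $d\in\D$.
Write $\xi_1=Q\psi^{1/2}$ and $\xi_2=Z\psi^{1/2}$ with contractions
$Q,Z$. Then $(Q\Om,Z\Om)=(\xi_1d,\xi_2d)$ lies in the required
closure, and $Q\in\A$ by (\ref{crit}). Finally,
 $$\|Q\Om-\Om\|_2\le\|\Om-\psi^{1/2}\|_2+\|\xi_1-\Om\|_2
 \le2(\tr\psi-1)^{1/2}\le2\|\zeta\|_2. \eqno\Box$$

Part ii) of the next proposition adapts Arveson's construction of
quasicentral approximate units \cite{arv-ext}. Part iii) is the
Kaplansky type theorem of Blecher and Labuschagne \cite{bl}; we
include a short proof.

\begin{prop}\label{cut}
 \begin{enumerate}[\rm i)]
 \item If $(T_n)$ is bounded in $\M$ and ${\rm dist}(T_n\Om,H^2)\to0$,
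then $T_n-a_n\to0$ strongly for some bounded sequence $(a_n)$ in $\A$.
 \item Let $x\in\M$ and let $(r_n)$ be a bounded sequence in $\M$
tending strongly to $0$. There are contractions $Q_n\in\A$, tending
*-strongly to $1$, such that
 $$\|r_nQ_n\|+\|Q_n-Q_n^*\|+\|Q_nx-xQ_n\|\to0.$$
 \item The set $\{\re f:f\in\A,\ \re f\ge0\}$ is w*-dense in $\M_+$.
 \end{enumerate}
\end{prop}

\pf i) Choose $\zeta_n\to0$ in $L^2$ and $\lambda_n\to\8$ such that
$T_n\Om-\zeta_n/\lambda_n\in H^2$. Let $Q_n,Z_n$ be given by Lemma
\ref{cut0} for $\zeta_n$. Then $a_n=T_nQ_n-Z_n/\lambda_n$ satisfies
$a_n\Om\in H^2$. So $a_n\in\A$, and $(T_n-a_n)\Om\to0$.

ii) Choose $\lambda_n\to\8$ with $\zeta_n=\lambda_nr_n\Om\to0$. Lemma
\ref{cut0} gives contractions $Q_n\in\A$ with $\lambda_nr_nQ_n=Z_n$, so
that $\|r_nQ_n\|\to0$. They tend to $1$ strongly and, being
contractions, *-strongly.

To get the other two properties, let $J$ be the C*-algebra of bounded
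*-strongly null sequences in $\M$, modulo the norm null ones. Then $x$
is a multiplier of $J$. Let $\mathcal C\subset J$ be the convex set of
classes of the sequences $(1-Q_n)$, where the $Q_n$ are contractions
in $\A$ tending *-strongly to $1$. Given $s_1,\dots,s_k\in J$, the
preceding paragraph applied to $(\sum s_i^*s_i)^{1/2}$ yields
$E\in\mathcal C$ with $s_iE=s_i$ for all $i$. We always include
$(|r_n|)$ among the $s_i$. The resulting bounded net tends weak* to
the unit of $J^{**}$, so $(E-E^*,Ex-xE)\to0$ weakly in $J\oplus J$.
By Mazur's theorem, a convex combination makes both norms as small as
we wish. A diagonal choice now gives the desired sequence.

iii) By the bipolar theorem, it suffices to show that a hermitian
normal functional $\omega$ which is positive on the operator system
$\A+\A^*$ is positive on $\M$. Extend $\omega|_{\A+\A^*}$ to a positive
functional on $\M$, with normal and singular parts $\omega'$ and
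$\omega''$. By \cite[III.3.8]{tak} there are projections
$r_n\downarrow0$ with $\omega''(1-r_n)=0$. With $Q_n$ as in ii), we get
$\omega''(Q_na)=\omega''(r_nQ_na)\to0$ for $a\in\A$. Hence
$\omega(a)=\lim\omega(Q_na)=\omega'(a)$, and $\omega=\omega'\ge0$.\cqd


\section{Outer powers of accretive operators}

A $\tau$-measurable operator $F$ is {\it accretive} if $\re F\ge0$. In
that case $\|(t+F)^{-1}\|\le1/t$ for $t>0$, and for $0<\al<1$ we put
 \begin{equation}\label{power}
 F^\al=\frac{\sin\pi\al}{\pi}\Big(\int_0^1t^{\al-1}F(t+F)^{-1}dt
 +F\int_1^\8t^{\al-1}(t+F)^{-1}dt\Big).
 \end{equation}
Both integrals are norm limits of Riemann sums, uniformly in $F$ and
locally uniformly in $\al$. By the resolvent identity,
$(F,\al)\mapsto F^\al$ is therefore jointly continuous for convergence
in measure. Every accretive $F$ is a limit in measure of bounded
operators with positive invertible real part: compress $F$ by
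$1_{[0,n]}(|F|)$ and add $1/n$. For those operators (\ref{power}) is
the usual holomorphic calculus, so the usual rules for powers hold in
general. In particular, $F\in L^2$ implies $F^\al\in L^{2/\al}$. We
write $F^{*\al}$ for $(F^*)^\al$.

For selfadjoint $v\in L^2$ let $F_v=\F(v)+2P_0v$, where $P_0$ is the
orthogonal projection onto $H_0^2$. Then $F_v\in H^2$ depends
continuously on $v$, $\re F_v=v$, and $F_\Om=\Om$.

\begin{thm}\label{acc}
 Let $v\in L^2$ with $v\ge\Om$, let $F=F_v$, and let $0<\al\le1/8$.
 \begin{enumerate}[\rm i)]
 \item $v^{2\al}\le2|F^\al|^2$ and $v^{2\al}\le2|F^{*\al}|^2$.
 \item $F^\al\in H^{2/\al}$, and $\Om^\al=QF^\al=F^\al Q'$ for some
$Q,Q'\in\A$ of norm at most $\sqrt2$. In particular, $F^\al$ is outer.
 \item $F^{*\al}=RF^\al$ for some $R\in\M$ with $\|1-R\|\le20\al$.
 \item As $\|v-\Om\|_2\to0$, we have
$\|(1-Q)\Om\|_2+\al^{-1}\|(1-R)\Om\|_2\to0$ uniformly in $\al$.
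 \end{enumerate}
\end{thm}

The inequalities here come from Kato's work on fractional powers
\cite{kato}. The following crude form of his estimates is enough.

\begin{lem}\label{kato}
 Let $F$ be a bounded Hilbert space operator such that $v=\re F$ is
positive and invertible. Then $\|F^{*z}F^{-z}\|\le4$ for complex $z$
with $|z|\le1/4$, and $v^{2\al}\le2|F^\al|^2$ for $0<\al\le1/4$.
\end{lem}

\pf By Cauchy's formula, $F^z=\int_\real(is)^z\,dE(s)$ for $|\re z|<1$,
where $dE(s)=\pi^{-1}\re(F-is)^{-1}ds$ is a positive operator valued
measure of mass $1$. Let $z=x+iy$ with $|z|\le1/4$. For a vector $\xi$
put $I=\int|s|^{2x}d\la E(s)\xi,\xi\ra$. The Cauchy-Schwarz inequality
gives $\|F^{*z}\xi\|^2\le e^{\pi|y|}I$, while
 $$\cos(\pi x)\,I=\re\la F^{2x}\xi,\xi\ra=\re\la F^z\xi,F^{*z}\xi\ra
 \le\|F^z\xi\|\,\|F^{*z}\xi\|.$$
Thus $\|F^{*z}\xi\|\le e^{\pi|y|}\sec(\pi x)\|F^z\xi\|$. This proves
the first assertion, and also $\re F^{2\al}\le\sqrt2\,|F^\al|^2$. Since
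$\re(t+F)^{-1}\le(t+v)^{-1}$ and $F(t+F)^{-1}=1-t(t+F)^{-1}$, formula
(\ref{power}) gives $v^{2\al}\le\re F^{2\al}$.\cqd

We also need a copy of $\A$ in the crossed product. Represent $\wh\M$
on $L^2(\real;L^2)$, so that $x\in\M$ acts by
$(x\xi)(t)=\sigma_{-t}(x)\xi(t)$ and $\rho^{is}$ acts by translation.
Let $\wh\A$ and $\wh\D$ be the w*-closed spans of the operators
$a\rho^{is}$ with $a\in\A$ and $a\in\D$, respectively. Since
$\sigma_t(\A)=\A$, the space $\wh\A$ is an algebra. It leaves
$L^2(\real;H^2)$ invariant, so $\wh\A\cap\M=\A$ by (\ref{crit}). The
expectation $\F$ extends to a normal faithful $\tau$-preserving
conditional expectation $\wh\F$ onto $\wh\D$, with
$\wh\F(x\rho^{is})=\F(x)\rho^{is}$ (see \cite{hjx}). Clearly $\wh\F$
is multiplicative on $\wh\A$ and $\wh\A+\wh\A^*$ is w*-dense, so
$\wh\A$ is subdiagonal.

\medskip

\noindent{\it Proof of Theorem \ref{acc}.~~} We repeatedly use the
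following remark and its adjoint version. If $(T_n)$ is bounded in
$\wh\M$, and $X_n\to X$, $T_nX_n\to Y$ in measure, then $TX=Y$ for
each w*-cluster point $T$ of $(T_n)$. Indeed, let $g$ be a projection
with $Xg$ and $Yg$ bounded. The bounded sequence $(T_nX-Y)g$ tends to
$0$ in measure, hence in the w*-topology, and $\tau(1-g)$ can be taken
arbitrarily small.

i) This follows from Lemma \ref{kato} by approximation in measure.

ii) First suppose $F=\Om^{1/2}f\Om^{1/2}$ with $f\in\A$ and $\re
f\ge1$. Put
 $$\Om_n=\min(\max(\Om,1/n),n)\in\wh\D,\qquad
 F_n=\Om_n^{1/2}f\Om_n^{1/2}.$$
Then $F_n\to F$ in measure, $\re F_n\ge\Om_n$, and $\re
F_n^{-1}\ge\|f\|^{-2}\Om_n^{-1}$. By Runge's theorem
$F_n^{\pm\al}\in\wh\A$. Lemma \ref{kato}, applied to $F_n$, $F_n^*$
and $F_n^{-1}$, gives
 $$\|\Om_n^\al F_n^{-\al}\|\le\sqrt2,\qquad
 \|F_n^{-\al}\Om_n^\al\|\le\sqrt2,\qquad
 \|\Om_n^{-\al}F_n^\al\|\le\sqrt2\,\|f\|^{2\al}.$$
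Cluster points $Q,Q',a\in\wh\A$ of these three sequences satisfy
$QF^\al=\Om^\al=F^\al Q'$ and $F^\al=\Om^\al a$. Thus both supports of
$F^\al$ equal $1$, and these equations determine $Q,Q',a$. Applying
$\theta_s$, we see that all three are $\theta$-invariant. Hence they
lie in $\wh\A\cap\M=\A$, which proves ii) in this case.

In general, recall that $\Om^{1/2}\M_+\Om^{1/2}$ is dense in the
positive cone of $L^2$. By Proposition \ref{cut} iii) and convexity,
$v$ is a norm limit of operators $v_n=\Om^{1/2}(\re f_n)\Om^{1/2}$ with
$f_n\in\A$ and $\re f_n\ge1$. We may take $\F(f_n)$ selfadjoint, so
that $F_{v_n}=\Om^{1/2}f_n\Om^{1/2}$. Then $F_{v_n}^\al\to F^\al$ in
$L^{2/\al}$, and we pass to cluster points once more.

iii) Let $F_n\to F$ in measure, with $F_n$ as in Lemma \ref{kato}. For
$|z|<1/4$ let $R(z)$ be the w*-limit of $F_n^{*z}F_n^{-z}$ along a
fixed free ultrafilter. This function is holomorphic and bounded by
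$4$, with $R(0)=1$, and $R(z)F^z=F^{*z}$ for $0<z\le1/8$. As above,
$R(z)$ is $\theta$-invariant for these $z$, hence for all $z$. The
Schwarz lemma gives $\|1-R(z)\|\le20|z|$.

iv) Let $v_n\to\Om$ and $\al_n\to\al\in[0,1/8]$, and let $F_n$, $Q_n$,
$R_n(\cdot)$ now denote the objects attached to $(v_n,\al_n)$. We have
$Q_nF_n^{\al_n+1/2}=\Om^{\al_n}F_n^{1/2}$. Both $F_n^{\al_n+1/2}$ and
the right hand side tend to $\Om^{\al+1/2}$ in measure. So
$(1-Q_n)\Om^{\al+1/2}\to0$, whence $(1-Q_n)\Om\to0$. In the same way,
$R_n(z)F_n^z=F_n^{*z}$ gives $(1-R_n(z))\Om\to0$ for each fixed
$z\in(0,1/8]$. By Vitali's theorem, the uniformly bounded holomorphic
functions $z^{-1}(1-R_n(z))\Om$ tend to $0$ uniformly for
$|z|\le1/8$.\cqd


\section{Logmodularity of $\A$}

\begin{thm}\label{logmod}
 For every $m\in\M_+^{-1}$ and $\e>0$ there is $a\in\A^{-1}$ such that
$\|m-a^*a\|<\e$.
\end{thm}

For nest algebras on a separable Hilbert space, the corresponding
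statement follows from Davidson's similarity theorem \cite{dav}, which
rests on Andersen's absorption theorem \cite{and}. We borrow the idea
of absorption, although no compact operators are available here. The
obstruction to factoring $m$ is an idempotent $e(m)\in\A_0$. We will
consider the set $\cS$ of those $m$ whose obstruction can be
reproduced ``at infinity'' in $H^2$. We show that the factorable
operators are dense in $\cS$, and then that $\cS$ is both closed and
open.

The first lemma is a form of the partial factorization of Ji and Saito
\cite{js}. Let us write $m_n\rightsquigarrow m$ if $m_n\to m$ strongly
in $\M_+^{-1}$ and $\sup_n(\|m_n\|+\|m_n^{-1}\|)<\8$.

\begin{lem}\label{partial}
 For $m\in\M_+^{-1}$ there is $b\in\A$ such that $c=b^*m\in\A$,
$cb=1$ and $\F(b)$ is invertible. The idempotent $e=e(m)=1-bc$ does
not depend on the choice of $b$. It belongs to $\A_0$ and satisfies
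$me=e^*m$. Moreover:
 \begin{enumerate}[\rm i)]
 \item $e(a^*ma)=a^{-1}ea$ for $a\in\A^{-1}$, and $e(m+e^*ke)=e$
whenever $k\in\M$ and $m+e^*ke\in\M_+^{-1}$;
 \item $b=b(m)$ can be chosen so that $m_n\rightsquigarrow m$ implies
$b(m_n)\to b(m)$ strongly.
 \end{enumerate}
\end{lem}

\pf Let $T_m$ be the compression to $H^2$ of left multiplication by
$m$, and let $\xi=T_m^{-1}\Om$. Then $m\xi\in\Om+(H^2_0)^*$. So
$\xi^*m\xi$ annihilates $\A_0$ and belongs to $L^1(\D)$. For $d\in\D$
we have $\|m^{1/2}\xi d\|_2^2=\la\xi d,\Om d\ra$, whence
$\xi^*m\xi\le\|m^{-1}\|\rho$. Thus $\xi=X\Om$ with $X\in\M$. By
(\ref{crit}), $X\in\A$ and $mX\in1+\A_0^*$. The selfadjoint operator
$d_0=(mX)^*X$ belongs to $\A$, hence to $\D$, and $d_0=\F(X)$. Applying
$\F$ to $d_0\ge\|m\|^{-1}|mX|^2$ gives $d_0\ge\|m\|^{-1}$. So
$b=Xd_0^{-1/2}$ has the required properties. This choice satisfies
ii), since $T_{m_n}^{-1}\to T_m^{-1}$ strongly.

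If $b'$ is another choice, the injectivity of $T_m$ gives
$b'=X\F(mb')$. So $b'=bw$ with $w\in\D$. This $w$ is an invertible
isometry, hence unitary, and $e$ is unchanged. We have $\F(e)=0$
because $\F(c)=\F(b)^{-1}$, and $me=m-c^*c$ is selfadjoint. For i),
use $a^{-1}b$ and $b$ respectively, noting that $eb=0$.\cqd

If $e(m)=0$, then $c\in\A^{-1}$ and $m=c^*c$. In general $u=m^{1/2}b$
is an isometry, and the projection $q=1-uu^*$ satisfies
 \begin{equation}\label{uq}
 u^*m^{1/2}=c,\quad u^*m^{-1/2}=b^*,\quad qm^{1/2}=m^{1/2}e,\quad
 qm^{-1/2}=m^{-1/2}e^*.
 \end{equation}
For $\xi,\eta\in L^2$ define two elements of $L^1(\mathbb M_2(\M))$ by
 $$\Gamma(\xi,\eta)=\begin{pmatrix}\xi^*\xi&\xi^*\eta\\
 \eta^*\xi&\eta^*\eta\end{pmatrix},\qquad
 \Gamma_m(\xi,\eta)=\Gamma(m^{1/2}e\xi,m^{-1/2}e^*\eta)
 =\begin{pmatrix}\xi^*me\xi&\xi^*e^*\eta\\
 \eta^*e\xi&\eta^*em^{-1}\eta\end{pmatrix}.$$
For $W\in L^1(\mathbb M_2(\M))$ put
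 $$\gamma(W)=\inf\big\{\|W-\Gamma(\xi,\eta)\|_1+\|\Om\xi\|_1
 +\|\Om\eta\|_1\;:\;\xi\in H^2,\ \eta\in(H^2)^*\big\},$$
and let
 $$\cE=\{W:\gamma(W)=0\},\qquad
 \cS=\{m\in\M_+^{-1}:\Gamma_m(\Om,\Om)\in\cE\}.$$
The function $\gamma$ is $1$-Lipschitz and $\sigma_t$-invariant. If
$(\xi_n)$ is bounded in $L^2$ and $\|\Om\xi_n\|_1\to0$, then
$\|\zeta^*\xi_n\|_1\to0$ for every $\zeta\in L^2$, because $\M\Om$ is
dense. So if the pairs $(\xi_n,\eta_n)$ witness that $W'\in\cE$, then
$\Gamma(\xi+\xi_n,\eta+\eta_n)\to\Gamma(\xi,\eta)+W'$ for all
$\xi,\eta$. Therefore
 \begin{equation}\label{add}
 \gamma(W+W')\le\gamma(W)\qquad(W'\in\cE),
 \end{equation}
and $\cE$ is a closed, convex, $\sigma_t$-invariant cone. Witnessing
pairs may be multiplied on the right by elements of $\A$ and $\A^*$
respectively. Since $\Om\A$ is dense in $H^2$, it follows that
 \begin{equation}\label{all}
 \Gamma_m(\xi,\eta)\in\cE\qquad
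 (m\in\cS,\ \xi\in H^2,\ \eta\in(H^2)^*).
 \end{equation}

\begin{lem}\label{closed}
 The set $\cS$ contains $1$, and $a^*\cS a=\cS$ for $a\in\A^{-1}$. If
$m_n\in\cS$ and $m_n\rightsquigarrow m$, then $m\in\cS$.
\end{lem}

\pf We have $e(1)=0$ and
$\Gamma_{a^*ma}(\Om,\Om)=\Gamma_m(a\Om,(a^{-1})^*\Om)$. With
(\ref{all}), this gives the first two assertions. For the last one let
$b_n=b(m_n)$, $c_n=b_n^*m_n$, $e=e(m)$, $\xi=e\Om$ and $\eta=e^*\Om$.
By (\ref{uq}),
 $$\Gamma(m_n^{1/2}\xi,m_n^{-1/2}\eta)
 =\Gamma(c_n\xi,b_n^*\eta)+\Gamma_{m_n}(\xi,\eta).$$
The left hand side tends to $\Gamma_m(\Om,\Om)$. By (\ref{add}) and
(\ref{all}), the value of $\gamma$ at the right hand side is at most
 $$\|\Om c_ne\Om\|_1+\|\Om b_n^*e^*\Om\|_1
 \le\|e^*m_nb_n\Om\|_2+\|eb_n\Om\|_2.$$
This tends to $0$, because $b_n\to b$ strongly, $eb=0$ and
$e^*mb=meb=0$.\cqd

\begin{lem}\label{dense}
 The set $\{a^*a:a\in\A^{-1}\}$ is norm dense in $\cS$.
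\end{lem}

\pf Put $\delta(m)=\|m^{1/2}e(m)\Om\|_2^2=\f(m)-\|c\Om\|_2^2$. By Lemma
\ref{partial} ii), $c\Om$ depends weakly continuously on $m$, so
$\delta$ is upper semicontinuous for the norm. By Lemma \ref{closed},
$\cS$ is a Baire space. It therefore suffices to approximate each
$m\in\cS$ in norm by elements $m_n\in\cS$ with $\delta(m_n)\to0$.

Let $\xi=qm^{1/2}\Om$ and $\eta=qm^{-1/2}\Om$. Choose $\xi_n\in H^2$
and $\eta_n\in(H^2)^*$ with $\Gamma(\xi_n,\eta_n)\to\Gamma(\xi,\eta)$
and $\|\Om\xi_n\|_1+\|\Om\eta_n\|_1\to0$. By the Powers-St{\o}rmer
inequality, the moduli of the rows $(\xi_n,\eta_n)$ converge to that
of $(\xi,\eta)$. The polar decompositions of these rows then give
contractions $V_n\in\M$ with
 \begin{equation}\label{Vn}
 \|V_n\xi-\xi_n\|_2+\|V_n\eta-\eta_n\|_2\to0.
 \end{equation}
Let $\psi_n=\xi_n\xi_n^*+\eta_n\eta_n^*$ and let $r_n$ be the support
of $(\psi_n-\rho)_+$. The same inequality yields
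 $$\tr(\psi_n(1-r_n))+\f(r_n)
 =\tfrac12\big(\tr\psi_n+1-\|\psi_n-\rho\|_1\big)
 \le\tr(\Om\psi_n^{1/2})\le\|\Om\xi_n\|_1+\|\Om\eta_n\|_1.$$
So we may replace $V_n$ by $r_nV_nq$ without losing (\ref{Vn}). Then
$V_n^*\to0$ strongly. Also $V_n^*V_n\le q$ and
$\|V_n\xi\|_2\to\|\xi\|_2$, so $V_n^*V_n\to q$ strongly.

By (\ref{Vn}) and Proposition \ref{cut} i), applied to $\A$ and
$\A^*$, there are bounded sequences $(a_n)$, $(a_n')$ in $\A$ such that
$V_nm^{1/2}-a_n$ and $V_nm^{-1/2}-a_n'^*$ tend strongly to $0$. Write
$x_n\approx y_n$ for $\|x_n-y_n\|\to0$. Proposition \ref{cut} ii)
provides contractions $Q_n\in\A$, tending *-strongly to $1$, with
 $$V_nm^{1/2}Q_n\approx a_nQ_n,\quad
 V_nm^{-1/2}Q_n\approx a_n'^*Q_n,\quad Q_n\approx Q_n^*,\quad
 Q_nm^{\pm1/2}\approx m^{\pm1/2}Q_n.$$
Put $Y_n=uV_nQ_nq$. Then $Y_n=(1-q)Y_nq$, while $Y_n^*\to0$ and
$|Y_n|\to q$ strongly. By (\ref{uq}),
 \begin{align*}
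 m^{-1/2}Y_nm^{1/2}&=bV_nQ_nm^{1/2}e\approx ba_nQ_ne,\\
 m^{-1/2}Y_n^*m^{1/2}&=e(V_nQ_nm^{-1/2})^*c\approx eQ_na_n'c.
 \end{align*}
Define unitaries $U_n\in\M$ and elements $g_n\in\A^{-1}$ by
 $$U_n=\exp\tfrac\pi2(Y_n-Y_n^*),\qquad
 g_n=\exp\tfrac\pi2(ba_nQ_ne-eQ_na_n'c).$$
Then $m^{1/2}g_n\approx U_nm^{1/2}$, so the operators
$m_n=g_n^*mg_n\in\cS$ tend to $m$ in norm. Since $Y_n^2=0$, the
exponential series gives
 $$qU_n=\cos\big(\tfrac\pi2|Y_n|\big)\,q-s(|Y_n|)\,Y_n^*,
 \qquad\mbox{where}\quad s(t)=t^{-1}\sin(\pi t/2).$$
Hence $qU_n\to0$ strongly. Finally, $e(m_n)=g_n^{-1}eg_n$, and so
 $$\delta(m_n)=\|qm^{1/2}g_n\Om\|_2^2
 =\|qU_nm^{1/2}\Om\|_2^2+o(1)\to0. \eqno\Box$$

The next two lemmas supply directions in which one can move inside
$\cS$. The first uses a factorization of Gohberg-Krein type in the
crossed product.

\begin{lem}\label{corner}
 Let $m\in\cS$ and $e=e(m)$. If $k\in\M$ is selfadjoint and
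$\|k\|<\|m^{-1}\|^{-1}$, then $m+e^*ke\in\cS$.
\end{lem}

\pf The projections $\chi_j=1_{(1/j,\8)}(\rho)\in\wh\D$ have finite
trace and increase to $1$. Each $\chi_j\wh\A\chi_j$ is a finite
subdiagonal algebra, so Arveson's factorization applies to it
\cite{arv,exel}. Let $\cH$ be the closure of $\wh\A\cap
L^2(\wh\M,\tau)$ in $L^2(\wh\M,\tau)$, and let
$\cH_0=\cH\cap\ker\wh\F$. Both are $\wh\A$-bimodules, and
$\cH^\perp=\cH_0^*$. Also $\tau(XY)=\tau(\wh\F(X)\wh\F(Y))$ for
$X,Y\in\cH$.

Fix $i$, and put $\kappa=e^*\chi_ik\chi_ie\in L^2(\wh\M,\tau)$ and
 $$\mu=m+\kappa=(1-e)^*m(1-e)+e^*(m+\chi_ik\chi_i)e.$$
Then $\mu e=e^*\mu$, and $\mu$ is positive and invertible with bounds
independent of $i$. We claim that
 \begin{equation}\label{gk}
 \mu=a^*ma\quad\mbox{for some $a\in\wh\A^{-1}$ commuting with $e$.}
 \end{equation}
The subspaces $m^{1/2}\cH\mu^{-1/2}$ and $m^{-1/2}\cH_0^*\mu^{1/2}$ are
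orthogonal complements. Hence $\kappa=mX-Y^*\mu$ for some $X\in\cH$ and
$Y\in\cH_0$. Multiplying by $e^*$ on the left and by $e$ on the right,
we may assume that $X=eXe$ and $Y=eYe$. Both then belong to $\cH_0$,
since $e\in\A_0$.

Let $m_j=\chi_jm\chi_j+1-\chi_j$ and
$\mu_j=\chi_j\mu\chi_j+1-\chi_j$. Arveson's theorem gives
$m_j=s_j^*s_j$ and $\mu_j=t_j^*t_j$, where $s_j^{\pm1}$ and
$t_j^{\pm1}$ belong to $\chi_j\wh\A\chi_j+(1-\chi_j)$. After
multiplication by diagonal unitaries, $\wh\F(s_j)$ and $\wh\F(t_j)$
are positive. Put $a_j=s_j^{-1}t_j$, $X_j=a_j-1$ and $Y_j=a_j^{-1}-1$.
These operators are uniformly bounded, and $a_j^*m_ja_j=\mu_j$ can be
rewritten as $m_jX_j-Y_j^*\mu_j=\chi_j\kappa\chi_j$. Therefore
 $$E_j=m_j(X_j-X)-(Y_j-Y)^*\mu_j\to0\quad\mbox{in}\ L^2(\wh\M,\tau).$$
The operator $d_j=\wh\F(a_j)$ is a product of two positive invertible
operators, so it is similar to a positive one. Since $X,Y\in\cH_0$,
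 $$\tau\big((X_j-X)(Y_j-Y)\big)
 =\tau\big((d_j-1)(d_j^{-1}-1)\big)\le0.$$
Expanding the square, with norms taken in $L^2(\wh\M,\tau)$, we get
 $$\|m_j^{1/2}(X_j-X)\mu_j^{-1/2}\|^2
 +\|m_j^{-1/2}(Y_j-Y)^*\mu_j^{1/2}\|^2
 \le\|m_j^{-1/2}E_j\mu_j^{-1/2}\|^2\to0.$$
So $X$ and $Y$ are bounded, and $a_j\to1+X$, $a_j^{-1}\to1+Y$
*-strongly. This proves (\ref{gk}) with $a=1+X$.

We now return to $\M$. Let $g\in L^2(\real)$ be a unit vector and
$\zeta=g\otimes\Om\in L^2(\real;L^2)$. For $S\in\wh\M$ put
$\Theta(S)=\int\zeta(t)^*(S\zeta)(t)\,dt\in L^1$, so that
$\|\Theta(S)\|_1\le\|S\zeta\|$. Since $\wh\M$ commutes with right
multiplication by $\M$,
 $$\int(T\zeta)(t)^*(S\zeta)(t)\,dt=\Theta(T^*S)\qquad(S,T\in\wh\M).$$
The function $\xi=a\zeta$ takes its values in $H^2$, and
$\eta=(a^{-1})^*\zeta$ takes its values in $(H^2)^*$. By (\ref{gk}),
 $$\begin{pmatrix}\Theta(\mu e)&\Theta(e^*)\\
 \Theta(e)&\Theta(e\mu^{-1})\end{pmatrix}
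 =\int\sigma_{-t}\Big(\Gamma_m\big(\sigma_t(\xi(t)),
 \sigma_t(\eta(t))\big)\Big)\,dt.$$
This Bochner integral belongs to $\cE$, by (\ref{all}) and because
$\cE$ is an invariant closed convex cone. Letting $i\to\8$, we may
replace $\mu$ on the left by $m'=m+e^*ke\in\M$. For $x\in\M$ we have
$\Theta(x)=\int|g(t)|^2\Om\sigma_{-t}(x)\Om\,dt$, which tends to $\Om
x\Om$ as the support of $g$ shrinks to $\{0\}$. Since $e(m')=e$, we
conclude that $\Gamma_{m'}(\Om,\Om)\in\cE$.\cqd

\begin{lem}\label{kap}
 There is an absolute constant $C$ with the following property. If
$m\in\cS$ and $\|m-1\|\le1/2$, then every contraction $x\in\M$ is a
strong limit of elements of $m\A+\A^*$ of norm at most $C$.
\end{lem}

\pf Let $p=2^j\ge16$ and $\al=2/p$. By Lemma \ref{dense}, $m=\lim
a_n^*a_n$ in norm with $a_n\in\A^{-1}$. Apply (\ref{mriesz}) to
$(a_n^{-1})^*x\Om^\al$, multiply on the left by $a_n^*$, and take weak
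limits in $L^p$. We obtain, with an absolute constant $K$,
 $$x\Om^\al=m\xi+\eta,\qquad\xi\in H^p,\quad\eta\in(H^p)^*,\quad
 \|\xi\|_p,\ \|\eta\|_p\le Kp.$$
Let $F,Q,Q',R$ be given by Theorem \ref{acc} for
 $$v=\Om+2^{-p}\Big(\Big|\frac{\xi}{Kp}\Big|^{p/2}
 +\Big|\frac{\eta}{Kp}\Big|^{p/2}\Big).$$
Since $t^{2\al}$ is operator monotone, both $|\xi|^2$ and $|\eta|^2$
are at most $16(Kp)^2v^{2\al}$. By Theorem \ref{acc} i),
$\xi=yF^\al$ and $\eta=zF^{*\al}$ for some $y,z\in\M$ of norm at most
$6Kp$. We have $y\Om^\al=\xi Q'\in H^p$ and $z\Om^\al=\eta
Q^*\in(H^p)^*$. So $y\in\A$ and $z\in\A^*$ by (\ref{crit}). Cancelling
$F^\al$ in $xQF^\al=myF^\al+zRF^\al$ gives
 $$my+z=xQ+z(1-R).$$
The right hand side has norm at most $\sqrt2+240K$. Since
$\|v-\Om\|_2\le2^{1-p}$, it tends strongly to $x$ as $p\to\8$, by
Theorem \ref{acc} iv).\cqd

\noindent{\it Proof of Theorem \ref{logmod}.~~} Fix a selfadjoint
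contraction $k\in\M$ and $\e>0$. Let $m\in\cS$ with $\|m-1\|\le1/2$,
and let $b,c,e$ be as in Lemma \ref{partial}; their norms are at most
$2$. With $x=\frac12(1+e^*)kb$ we have $k=xc+(xc)^*+e^*ke$. Moreover,
since $c^*=mb$, for $y,z\in\A$ we have
 $$\re\big((my+z^*)c\big)=\re(mf),\qquad\mbox{where}\quad
 f=yc+bz\in\A.$$
Approximate $x$ by Lemma \ref{kap}, and take convex combinations to
pass from weak to strong convergence. We find $f\in\A$ such that
 $$k'=mf+f^*m+e^*ke\quad\mbox{satisfies}\quad\|k'\|\le C_1,\quad
 \|(k'-k)\Om\|_2<\e,$$
where $C_1\ge1$ is an absolute constant. By Lemmas \ref{corner} and
\ref{closed}, for small $s>0$,
 \begin{equation}\label{step}
 m_s=(1+sf)^*(m+se^*ke)(1+sf)\in\cS,\qquad\|m_s-m-sk'\|=O(s^2).
 \end{equation}

We integrate these steps by an ordering argument of Bishop-Phelps
type. Let $T=1/(4C_1)$. Order $[0,T]\times\cS$ by declaring
$(t,m)\preceq(t',m')$ when
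 $$\|m'-m\|\le2C_1(t'-t)\quad\mbox{and}\quad
 \|(m'-m-(t'-t)k)\Om\|_2\le\e(t'-t).$$
All pairs above $(0,1)$ satisfy $\|m-1\|\le1/2$. A chain of such pairs
converges in norm, and its limit is an upper bound by Lemma
\ref{closed}. So there is a maximal pair $(t,m)$ above $(0,1)$. If
$t<T$, then (\ref{step}) gives $(t,m)\preceq(t+s,m_s)$ for small
$s>0$, which is impossible. Thus $t=T$, and we have found $m\in\cS$
with $\|m-1\|\le1/2$ and $\|(m-1-Tk)\Om\|_2\le\e T$. Letting $\e\to0$
and using Lemma \ref{closed}, we get $1+Tk\in\cS$.

So $\cS$ contains all selfadjoint operators within distance $T$ of
$1$. For any $m\in\cS$, Lemma \ref{dense} gives $a\in\A^{-1}$ with
$\|a^*ma-1\|<T$. By invariance, $m$ is an interior point of $\cS$.
Hence $\cS$ is nonempty, open and closed in the convex set
$\M_+^{-1}$, and must be all of it. Lemma \ref{dense} completes the
proof.\cqd


\section{Szeg\"o and Riesz factorizations}

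The following is the Szeg\"o type theorem (\ref{S}). For algebras of
type 1 and $1\le p<\8$, a version with a one-sided outer factor is
\cite[Theorem 2.3]{zj}. The passage from large to small indices in the
proof is taken from \cite{bx}.

\begin{thm}\label{szego}
 Let $0<p\le\8$, $w\in L^p(\M)$ and $\e>0$. Then $w=uh$, where
$u\in\M$ is a contraction and $h\in H^p(\A)$ is an outer operator with
$\|h\|_p\le\|w\|_p+\e$.
\end{thm}

\pf We first show that $w=ch_0$ with $c\in\M$ and $h_0\in H^p$ outer.
If $p=\8$, take $h_0=1$. If $16\le p<\8$, let $\al=2/p$,
$v=\Om+|w|^{p/2}$ and $h_0=F_v^\al$. By Theorem \ref{acc}, $h_0$ is
outer and $|w|^2\le v^{2\al}\le2|h_0|^2$, as required. If $p<16$,
write $w=w_1\cdots w_n$ with $w_i\in L^{np}$ and $np\ge16$. Factor
successively $w_n=c_nh_n$, $w_{n-1}c_n=c_{n-1}h_{n-1}$, and so on. Then
$w=c_1h_1\cdots h_n$, and $h_0=h_1\cdots h_n$ is outer.

Let $\delta>0$. Theorem \ref{logmod} gives $a\in\A^{-1}$ with
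$c^*c\le a^*a\le c^*c+\delta$. Then $u=ca^{-1}$ is a contraction,
$h=ah_0$ is outer, and $w=uh$. Finally,
 $$\|h\|_p^2\le\big\||w|^2+\delta|h_0|^2\big\|_{p/2},$$
and the right hand side tends to $\|w\|_p^2$ as $\delta\to0$.\cqd

To divide by outer operators we need the following substitute for
duality. In the finite case it reads $H^p\cap L^q=H^q$, which is
\cite[Proposition 3.3]{bx}.

\begin{prop}\label{div}
 Let $0<p<q\le\8$ and $s=1/p-1/q$. If $y\in L^q(\M)$ and $y\rho^s\in
H^p(\A)$, then $y\in H^q(\A)$.
\end{prop}

\pf By iteration we may assume $s\le1/16$. Put $\al=2s$, so that
$\rho^s=\Om^\al$. Choose $y_n\in\A\rho^{1/q}$ such that
$\zeta_n=(y_n-y)\Om^\al$ satisfies $\|\zeta_n\|_p^{p/2}\le4^{-n}$. Let
$F_N$ and $Q_N$ be given by Theorem \ref{acc} for
 $$v_N=\Om+\sum_{n\ge N}2^n|\zeta_n|^{p/2}.$$
For $n\ge N$, part i) of that theorem gives
$|\zeta_n|^{ps}=c_nF_N^\al$ with $\|c_n\|\le2^{1/2-n\al}$. By polar
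decomposition, $\zeta_n=r_nF_N^\al$ with $\|r_n\|_q\to0$. Since
$\Om^\al=Q_NF_N^\al$, we get $(y_n-y)Q_N=r_n$. Hence $yQ_N\in H^q$.
The set $\{T\in\M:\|T\|\le2,\ yT\in H^q\}$ is convex and *-strongly
closed, so it is w*-closed. By Theorem \ref{acc} iv), $Q_N\to1$
strongly as $N\to\8$. So this set contains $1$.\cqd

\begin{thm}\label{riesz}
 Let $0<p,q,r\le\8$ with $1/p=1/q+1/r$. Every $x\in H^p(\A)$ admits,
for each $\e>0$, a factorization $x=yz$ with $y\in H^q(\A)$, $z\in
H^r(\A)$ outer, and
 $$\|y\|_q\,\|z\|_r\le\|x\|_p+\e.$$
Thus $\|x\|_p$ is the infimum of $\|y\|_q\|z\|_r$ over all
factorizations of $x$ in $H^q(\A)\cdot H^r(\A)$.
\end{thm}

\pf If $r=\8$, take $z=1$. Otherwise the polar decomposition gives
$x=x_1x_2$ with $x_1\in L^q$, $x_2\in L^r$ and
$\|x_1\|_q\|x_2\|_r=\|x\|_p$. Write $x_2=uz$ as in Theorem
\ref{szego}, with $\|z\|_r$ close to $\|x_2\|_r$, and put $y=x_1u$.
Then $x=yz$ and the norm estimate holds. Since
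$\rho^{1/r}\in[z\A]_r$, we have $y\rho^{1/r}\in[x\A]_p\subset H^p$.
Proposition \ref{div} shows that $y\in H^q$.\cqd

We next answer the question raised in \cite[Remark 3.5]{bx}.

\begin{prop}\label{example}
 There are a commutative finite subdiagonal algebra $\A$ and $x\in\A$
such that the infimum in Theorem \ref{riesz} is attained for no
$0<q,r<\8$.
\end{prop}

\pf Let $\M=L^\8(\T^2)$, let $\F$ be integration, and use the ordinary
$L^p$-spaces. Let $\A$ consist of the functions whose Fourier spectrum
lies in
 $$\{(j,k):k>0\}\cup\{(j,0):j\ge0\}.$$
Let $I\subset\T$ be a half circle and $x(s,t)=1_I(s)\,t$. Then
$x\in\A$. Suppose $x=yz$ with $y\in H^q$, $z\in H^r$ and
$\|y\|_q\|z\|_r=\|x\|_p$. Equality in H\"older's inequality forces
$|y|$ and $|z|$ to be constant multiples of $1_I(s)$. So $y,z\in\A$ by
Proposition \ref{div}. Expand $y\sim\sum_{k\ge0}y_k(s)t^k$. The
function $y_0\in H^\8(\T)$ vanishes outside $I$, hence everywhere. The
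same holds for $z$. Thus the spectrum of $yz$ lies in $\{k\ge2\}$,
whereas that of $x\ne0$ lies in $\{k=1\}$.\cqd

It remains to discard our standing assumptions. The next statement is
Ji's theorem \cite{ji-max} for $\sigma$-finite algebras. We deduce it
from Theorem \ref{szego} by a projection argument in the spirit of
\cite{exel}.

\begin{cor}\label{max}
 Every subdiagonal algebra $\B$ of $\M$ is maximal. Consequently,
Theorems \ref{logmod}, \ref{szego} and \ref{riesz} hold for all
subdiagonal algebras of $\M$.
\end{cor}

\pf Let $\A$ be the maximal subdiagonal algebra containing $\B$
\cite{arv}, and let $H^2=H^2(\A)$. Since $\B+\B^*$ is w*-dense,
(\ref{dec}) shows that $[\B_0d]_2=H^2_0$ and $[d\B]_2=H^2$ whenever
both supports of $d\in L^2(\D)$ equal $1$.

Let $h\in H^2$ be outer. Then $[\F(h)\D]_2=[\D\F(h)]_2=L^2(\D)$, so
both supports of $\F(h)$ equal $1$. Let $\zeta$ be the vector of least
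norm in $h+[h\B_0]_2\subset\F(h)+H^2_0$. As in Lemma \ref{cut0},
$|\zeta|\in L^2(\D)$ and $|\zeta|^2\ge|\F(h)|^2$. Write
$\zeta=u|\zeta|$. For $a\in\B_0$ we have $\tr(u^*ha|\zeta|)=\la
ha,\zeta\ra=0$. Since $[\B_0|\zeta|]_2=H_0^2$, the same is true for
$a\in\A_0$. Thus $\zeta$ is orthogonal to $[h\A_0]_2=H^2_0$. So
$\zeta=\F(h)$, and $[h\B]_2\supset[\zeta\B]_2=H^2=[h\A]_2$.

By Theorem \ref{szego}, it follows that $[w\B]_2=[w\A]_2$ for every
$w\in L^2$. Each normal functional has the form $\la
w\,\cdot\,,w'\ra$ with $w,w'\in L^2$. So $\A$ and $\B$ have the same
annihilator in the predual, and $\A=\B$.\cqd

\begin{rk}
 Statements (\ref{R}) and (\ref{L}) hold without $\sigma$-finiteness,
with $H^p(\A)=[\A L^p(\D)]_p$. Call a projection $g\in\D$ {\it small}
if it is the support of a normal positive functional on $\D$. Then
$g\A g$ is a subdiagonal algebra of the $\sigma$-finite algebra $g\M
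g$, and $gH^p(\A)g=H^p(g\A g)$. Countable suprema of small projections
are small. By restricting functionals to $\D$, one sees that every
$\sigma$-finite projection of $\M$ lies under a small one. So each
$x\in H^p(\A)$, $p<\8$, lies in some $H^p(g\A g)$, which gives
(\ref{R}).

Now let $m\in\M_+^{-1}$ and let $g_0$ be small. Choose small
projections $g_{n+1}\ge g_n$ dominating the left support of $mg_n$.
Their supremum is small and commutes with $m$. By Zorn's lemma, $1$ is
an orthogonal sum of small projections commuting with $m$. Applying
Theorem \ref{logmod} in each corner, with the same small $\e$, gives
(\ref{L}).
\end{rk}


\end{document}
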